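# Top Trees Without Rotations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Top trees maintain summaries of a changing forest, and many dynamic graph algorithms are built on them. Holm, Rotenberg and Ryhl showed that they can be maintained directly, with no other dynamic tree structure underneath, in $O(\log n)$ amortized time per operation. We give a shorter, self-contained proof of this theorem. An update deletes one root path and feeds the subtrees that hung from it through a pool of constant size. A degree count shows that a full pool always allows two disjoint merges, and one inequality shows that these merges pay for the work.

## 1 Introduction

A dynamic graph algorithm answers questions about a graph whose edges come and go. Many such algorithms, including ones for minimum spanning trees, 2-edge connectivity and biconnectivity [7], keep a spanning forest together with information about its paths and subtrees. The *top tree* of Alstrup, Holm, de Lichtenberg and Thorup [1] is a general way to organize this information. It assembles a tree from its edges by merging two pieces at a time. Each piece, called a *cluster*, must be connected and have at most two boundary vertices.

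The limit of two boundary vertices makes top trees hard to rebalance, since a rotation may violate it. Holm, Rotenberg and Ryhl [8] showed that enough rotations are legal to imitate splaying. Their proof maintains an orientation invariant with lazy flips, establishes criteria for legal rotations, and finds such rotations by matching five patterns on the root path. It then analyzes two splay procedures, and a search for the node at which a vertex leaves the boundary.

We prove the same theorem without these ingredients, by dropping the requirement that the structure be a single top tree in the middle of an update. We delete a root path and collect the subtrees that hung from it, bottom-up, in a *pool*. Whenever the pool holds 14 clusters, we merge two disjoint pairs. The proof rests on two facts.

1. *The pairs exist.* The pool covers a deleted cluster minus one edge, so its union has few boundary vertices. A degree count then shows that it cannot hold many clusters unless some can be merged.
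2. *Any such pairs will do.* The two new clusters are disjoint and fit together inside each of the two deleted clusters that they replace. Hence the sum of the logarithms of the cluster sizes drops by at least 2.

As in [8], no sizes or balance information are stored, degrees are unrestricted, and the time bound is amortized.

**Related work.** Logarithmic update time for top trees was first obtained in [1], in the worst case, by a reduction to Frederickson's topology trees [6]. Tarjan and Werneck [13] gave an amortized version based on the path decomposition of link-cut trees [10]. Werneck [14] describes a worst-case version that repairs a tree contraction level by level. Berendsohn and Kozma [3] splay search trees on trees under a similar boundary restriction, and Berendsohn [2] derives dynamic forests from them. Both rely on characterizing the legal rotations.

Several of our ingredients are borrowed. The count in Lemma 3.2 is a form of the standard argument behind rake-and-compress contraction [9] and static top tree construction [4, 14]. The potential and the inequality applied to it are due to Sleator and Tarjan [11]. Subramanian [12] and Chalermsook et al. [5] showed that this potential tolerates many ways of rearranging a search path in a binary search tree.

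The closest work is [8]. Its semi-splay step already merges two clusters hanging near each other on a root path, and its analysis of a full splay already gains potential from two disjoint new clusters. We also follow [8] in handling `link` and `cut` by temporarily exposing the endpoints. What we add is the pool, which lets counting replace the case analysis and lets one subroutine serve every operation.

**Overview of paper.** Section 2 states the theorem and describes the data structure. Section 3 shows how to find merges and when they exist. Section 4 describes and analyzes the sweep along a root path. Section 5 derives the four external operations and completes the proof. Section 6 comments on implementation.

## 2 Overview of the data structure

The *underlying forest* has $n\ge 2$ vertices. In each of its trees, at most two vertices are marked as *exposed*. We keep a top tree for every tree that has an edge. The top tree of an isolated vertex is null. Logarithms are to base 2.

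### 2.1 External operations

The interface is that of [8].

- **expose($v$)** marks $v$ as exposed and returns the root of its top tree. Beforehand, $v$ must be unexposed and its tree must have at most one exposed vertex.
- **deexpose($v$)** removes the mark from the exposed vertex $v$ and returns the root of its top tree.
- **link($u,v$)** inserts the edge $uv$ and returns the root of the resulting top tree. The vertices must lie in different trees, both without exposed vertices.
- **cut($e$)** deletes the edge $e$ and returns the roots of the two resulting top trees. The tree of $e$ must have no exposed vertices.

After `expose` or `deexpose`, the root occupies the same record as before.

**Theorem 2.1.** *Top trees can be maintained under these four operations, deterministically and in $O(n)$ space, in $O(\log n)$ amortized time per operation. That is, starting from $n$ isolated unexposed vertices, any $m$ operations take $O(m\log n)$ time.*

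### 2.2 Structure

We identify a tree with its set of edges. Let $S$ be any set of edges, connected or not. A vertex *touches* $S$ if it is incident to an edge of $S$. The *boundary* $\partial S$ consists of the vertices that touch $S$ and are either exposed or incident to an edge outside $S$.

A *cluster* is a nonempty connected set $C$ of edges with $|\partial C|\le 2$. This is called a valid cluster in [8]. A *top tree* on $C$ is a rooted binary tree whose nodes are clusters. Its root is $C$, its leaves are single edges, and every other node is the disjoint union of its two children. Children are unordered.

A *pool* is a set of pairwise edge-disjoint clusters, each of which is the root of its own top tree. Two members of a pool are *mergeable* if their union is a cluster. Our pools never have more than 15 members.

### 2.3 Internal operations

- **new_leaf($e$)** creates a node for the cluster $\{e\}$.
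- **merge_some($P$)** removes an arbitrary mergeable pair from the pool $P$, creates a parent for it, and returns that parent. If there is no such pair, it returns null.
- **finish($P$)** merges within $P$ until no mergeable pair is left.
- **sweep($e$)** deletes all nodes containing $e$. It returns a pool of at most 14 clusters that partition the other edges of the tree of $e$.

### 2.4 Data structure

A vertex stores its exposed bit, its degree, and a doubly linked list of its edges. An edge stores its endpoints, its positions in their lists, and a pointer to its leaf.

A node $C$ stores its parent, and either its two children or its edge. It also stores a *boundary list*. For each $w\in\partial C$, this list holds the pair $(w,\deg_C(w))$, where $\deg_C(w)$ is the number of edges of $C$ incident to $w$. There are fewer than $2n$ nodes, so the space is $O(n)$.

### 2.5 User data

We only delete roots, and we only create leaves or parents of two roots. Neither the edges nor the boundary of a node change during its lifetime. An application can therefore compute a summary when a node is created, and push pending updates to the children when it is deleted. The number of these events is bounded by the running time, so it is $O(\log n)$ amortized per operation.

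## 3 Merges

We will repeatedly use two properties of boundaries.

**Observation 3.1.** *Let $X$ and $Y$ be sets of edges.*

*(a) Both $\partial(X\cup Y)$ and $\partial(X\setminus Y)$ are subsets of $\partial X\cup\partial Y$.*

*(b) If $X$ and $Y$ are disjoint, every vertex touching both lies in $\partial X\cap\partial Y$.*

*Proof.* For (a), let $Z$ be $X\cup Y$ or $X\setminus Y$, and let $w\in\partial Z$. If $w$ is exposed, it is in the boundary of whichever of $X,Y$ it touches. Otherwise $w$ has an edge in $Z$ and an edge outside $Z$. One of $X,Y$ contains exactly one of these two edges, and so has $w$ in its boundary. Part (b) is immediate from the definition. ∎

### 3.1 Finding a merge

The function `new_leaf` lists $(w,1)$ for each endpoint $w$ that is exposed or has degree at least 2. Merging is done as follows.

```
fn merge_some(P) {
    for each pair X, Y in P whose boundaries intersect {
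        L = empty list
        for each vertex w listed by X or Y {
            c = X.count(w) + Y.count(w)    // a missing entry counts as 0
            if w.exposed || c < degree(w) { append (w, c) to L }
        }
        if length(L) <= 2 {
            remove X and Y from P
            return new node with children X, Y and boundary list L
        }
    }
    return null
}

fn finish(P) {
    while (X = merge_some(P)) is not null { add X to P }
    return P
}
```

By Observation 3.1(b), $X\cup Y$ is connected exactly when the boundaries intersect. For the same reason, a vertex listed by only one of $X,Y$ does not touch the other, so $c=\deg_{X\cup Y}(w)$. By Observation 3.1(a), every boundary vertex of $X\cup Y$ is examined, so `L` is its boundary list. On pools of constant size, both functions take constant time.

### 3.2 When do merges exist?

**Lemma 3.2.** *Let $P$ be a pool with at least two members and no mergeable pair. If its union $K$ is connected, then $|P|\le 2|\partial K|-3$.*

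*Proof.* Since $K$ is connected, each $X\in P$ shares a vertex with another $Y\in P$, and this vertex lies in $\partial X\cap\partial Y$. If it were the only boundary vertex of $X$, then $\partial(X\cup Y)\subseteq\partial Y$ and the pair would be mergeable. So every member of $P$ has exactly two boundary vertices.

Form a multigraph $Q$ on these vertices, with one edge for each $X\in P$, joining the two vertices of $\partial X$. Each edge of $Q$ stands for a path inside its cluster, and these paths are edge-disjoint. A cycle in $Q$ would thus give a closed trail in the underlying forest. Hence $Q$ is a forest, and it has at least $|P|+1$ vertices.

Let $w$ be a vertex of $Q$ outside $\partial K$. Then $w$ is unexposed and all its edges are in $K$. As $w$ is a boundary vertex of some member of $P$, it touches at least two members. If it touched exactly two, $X$ and $Y$, then $\partial(X\cup Y)\subseteq(\partial X\cup\partial Y)\setminus\{w\}$. This set has at most two vertices, so the pair would be mergeable. Hence $w$ touches at least three members, and it has degree at least 3 in $Q$ by Observation 3.1(b).

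At most $|\partial K|$ vertices of $Q$ remain, and each has degree at least 1. Summing degrees gives
$$2|P|\ \ge\ 3(|P|+1)-2|\partial K|,$$
which is the claim. ∎

**Corollary 3.3.** *Let $P$ be a nonempty pool with union $S$.*

*(a) If $S$ is a union of whole trees, then `finish(P)` produces one top tree for each of them.*

*(b) If $S$ is a proper subset of a tree and $|P|\ge 2|\partial S|$, then $P$ has a mergeable pair.*

*Proof.* (a) The boundary of a whole tree consists of its at most two exposed vertices. Since $2\cdot 2-3=1$, Lemma 3.2 shows that the tree cannot be left in two or more clusters.

(b) Suppose there is no mergeable pair. Each connected component $K$ of $S$ is a proper subset of the tree, so $|\partial K|\ge1$. By Lemma 3.2, $K$ consists of at most $\max\{1,\,2|\partial K|-3\}<2|\partial K|$ members of $P$. The sets $\partial K$ partition $\partial S$, so summing gives $|P|<2|\partial S|$, a contradiction. ∎

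## 4 Sweeping

The sweep takes the place of splaying. It changes neither the underlying forest nor the exposed bits.

```
fn sweep(e) {
    let A[0], ..., A[d] be the path from the leaf of e to the root
    let B[i] be the sibling of A[i-1], for i = 1, ..., d
    delete the nodes A[d], ..., A[0]       // each B[i] becomes a root
    P = empty pool
    for i = 1, ..., d {
        if size(P) == 14 {
            X = merge_some(P)
            Y = merge_some(P)              // X is not in P here
            add X and Y to P
        }
        add B[i] to P
    }
    return P
}
```

We write $A_i$ and $B_i$ for the edge sets of these nodes. Thus $A_0=\{e\}$, the set $A_i$ is the disjoint union of $A_{i-1}$ and $B_i$, and $A_d$ is the whole tree.

**Lemma 4.1.** *No call to `merge_some` in `sweep(e)` returns null. The returned pool has at most 14 members and partitions $A_d\setminus\{e\}$.*

*Proof.* We show by induction that after $i$ iterations, $P$ has at most 14 members and partitions $A_i\setminus\{e\}$. This holds for $i=0$, and iteration $i$ preserves it provided that the calls succeed.

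At the first call, $P$ has 14 members and union $S=A_{i-1}\setminus A_0$. Both $A_{i-1}$ and $A_0$ are clusters, so $|\partial S|\le 4$ by Observation 3.1(a). At the second call, $P$ has 12 members and union $S\setminus X$, and likewise $|\partial(S\setminus X)|\le 6$. Neither union contains $e$, so Corollary 3.3(b) applies both times. ∎

For the analysis, we use the potential
$$\Phi=\sum_C\log|C|,$$
where $C$ ranges over all existing nodes and $|C|$ is the number of edges in $C$. Each term lies between $0$ and $\log n$.

**Lemma 4.2.** *If the leaf of $e$ has depth $d$, then `sweep(e)` takes $O(d+1)$ time and changes the potential by $\Delta\Phi\le 14-d$.*

*Proof.* Each iteration takes constant time. An iteration that merges ends with 13 clusters in the pool, so merging happens exactly in iterations $i=15,17,19,\dots$ up to $d$. There are at least $(d-14)/2$ of these.

In such an iteration, the new nodes $X$ and $Y$ are disjoint subsets of $A_{i-1}\subset A_i$. Therefore $4|X||Y|\le(|X|+|Y|)^2\le|A_{i-1}||A_i|$, that is,
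$$\log|X|+\log|Y|\ \le\ \log|A_{i-1}|+\log|A_i|-2 .$$
Creating $X,Y$ and deleting $A_{i-1},A_i$ thus lowers $\Phi$ by at least 2. No deleted node is used twice, since $i$ is odd. No other nodes are created, and the other deletions cannot raise $\Phi$. ∎

We choose the unit of time so that a sweep takes at most $d+1$ units, and define amortized cost as time plus $\Delta\Phi$. A sweep then has amortized cost at most 15. A call to `new_leaf` leaves $\Phi$ unchanged. A call to `finish` on at most 15 clusters takes constant time and creates at most 14 nodes, so its amortized cost is $O(\log n)$.

## 5 External operations on top trees

Each operation changes the forest at a single edge $e=uv$, at a moment when no node contains $e$. The following observation shows that all existing nodes then remain clusters with correct boundary lists. The counts $\deg_C(w)$ need no attention, as they depend only on $C$.

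**Observation 5.1.** *Consider two states of the forest that differ only in whether $e=uv$ is present and whether $u$ and $v$ are exposed. Suppose that in each state, $e$ is present or both $u$ and $v$ are exposed. Then every edge set $C$ with $e\notin C$ has the same boundary in both states.*

*Proof.* In either state, each of $u,v$ lies in $\partial C$ exactly when it touches $C$. Every other vertex keeps its edges and its exposed bit. ∎

### 5.1 Expose and deexpose

The operations `expose(v)` and `deexpose(v)` are `set_exposed(v, true)` and `set_exposed(v, false)`.

```
fn set_exposed(v, bit) {
    if degree(v) == 0 { v.exposed = bit; return null }
    e = any edge incident to v
    P = sweep(e)
    v.exposed = bit
    add new_leaf(e) to P
    return the only member of finish(P)
}
```

Observation 5.1 applies because $e$ is present throughout. By Lemma 4.1, the pool given to `finish` partitions the tree of $v$, which still has at most two exposed vertices. By Corollary 3.3(a), a single top tree results.

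To keep the root in the same record, we set that record aside when the sweep deletes the root. At the end we move the new root into it and redirect the at most two pointers to the new root.

### 5.2 Link

```
fn link(u, v) {
    P = the non-null roots among expose(u), expose(v)
    insert the edge e = uv into the forest
    u.exposed = v.exposed = false
    add new_leaf(e) to P
    return the only member of finish(P)
}
```

Both endpoints are exposed before the insertion, and $e$ is present after it, so Observation 5.1 applies. The pool partitions the new tree, and Corollary 3.3(a) gives its top tree.

### 5.3 Cut

```
fn cut(e) {
    (u, v) = endpoints of e
    P = sweep(e)
    u.exposed = v.exposed = true
    remove e from the forest
    finish(P)
    return (deexpose(u), deexpose(v))
}
```

Here $e$ is present before the change and both endpoints are exposed after it, so Observation 5.1 applies again. The pool partitions the edges of the two new trees, each of which has one exposed vertex. By Corollary 3.3(a), `finish` builds a top tree for each of them that has an edge. The last line removes the temporary marks.

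*Proof of Theorem 2.1.* Correctness was shown above, and the space bound in Section 2.4. Each operation makes at most two calls to `sweep`, at most three calls to `finish` on at most 15 clusters, and a constant number of other steps that leave $\Phi$ unchanged. By Section 4, its amortized cost is $O(\log n)$. Since $\Phi$ starts at zero and is never negative, $m$ operations take $O(m\log n)$ time. ∎

## 6 Implementation remarks

The constant 14 was chosen to keep the proof short. We have not implemented the structure, and we make no claim about its practical speed relative to [8].

The degree counters are only a convenience. In `finish`, a vertex of $\partial X\cup\partial Y$ lies in $\partial(X\cup Y)$ exactly when it is exposed or is a boundary vertex of a third member of the pool. In iteration $i$ of a sweep, the only further possibility is that it lies in $\partial A_{i-1}\cup\partial A_0$. If the sweep saves these boundaries before deleting the nodes, no counts are needed. The only degree tests left are then whether a vertex has at least one edge or at least two, as in [8].
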